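\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ep}{\varepsilon}
\newcommand{\p}{\partial}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\title[Global Dispersive Flow]{Global well-posedness of a third order dispersive flow for closed curves into almost Hermitian manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We study a third order dispersive flow for closed curves which generalizes a model of a vortex filament with axial flow. Chihara and Onodera solved its initial value problem for a short time in $H^5$ when the target is a compact almost Hermitian manifold. Global solutions have been known for locally Hermitian symmetric targets. We prove global well-posedness in $H^s$ for every $s\geqslant2$ and every compact almost Hermitian target. The obstacle is a quintic term in the energy identity, which comes from the covariant derivative of the curvature. We control it by a space-time $L^5$ estimate without loss of derivatives that is uniform with respect to the holonomy of the moving curve.
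\end{abstract}
\maketitle

\section{Introduction}
Let $(N,J,h)$ be a compact almost Hermitian manifold, let $\TT=\RR/\mathbb{Z}$, and let $a\ne0$ and $b$ be real constants. This paper is concerned with closed curves $u(t):\TT\to N$ that move according to
\begin{align}
u_t=a\nabla_x^2u_x+J_u\nabla_xu_x+bh(u_x,u_x)u_x&\quad\text{in}\quad\RR\times\TT,\label{pde}\\
u(0,x)=u_0(x)&\quad\text{in}\quad\TT.\label{data}
\end{align}
Here $\nabla$ is the connection on $u^{-1}TN$ induced by the Levi-Civita connection $\nabla^N$. We denote the curvature tensor of $N$ by $R$.

For $N=\mathbb{S}^2$ and $b=a/2$, equation \eqref{pde} is the model of Fukumoto and Miyazaki \cite{FM} for the tangent vector of a vortex filament with axial flow. Setting $a=b=0$ gives the one-dimensional Schr\"odinger map equation.

Short-time solutions of \eqref{pde}-\eqref{data} were constructed in $H^3$ by Onodera \cite{O1} when $N$ is K\"ahler, and in $H^5$ by Chihara and Onodera \cite{CO} in general. Global solutions were obtained by Nishiyama and Tani \cite{NT} for the Fukumoto--Miyazaki model, and by Onodera \cite{O1} for surfaces of constant curvature with a matching value of $b$. The most general global result that we know is that of Onodera \cite{O2}, for $H^3$ data under the assumption $\nabla^NJ=\nabla^NR=0$. See Sun and Wang \cite{SW} for related flows. For Schr\"odinger maps, Koiso \cite{Koiso} proved global existence under the same assumption. The condition $\nabla^NR=0$ was then removed by Rodnianski, Rubinstein and Staffilani \cite{RRS} for surfaces, and by Wang and Zhou \cite{WZ} for all compact K\"ahler targets.

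The third order flow is harder in this respect. The time derivative of the $H^2$ energy of \cite{O2} contains a multiple of
\begin{equation}\label{quintic}
\int_\TT h\bigl((\nabla^N_{u_x}R)(u_x,\nabla_xu_x)u_x,\nabla_xu_x\bigr)dx,
\end{equation}
which has one more derivative than its counterpart for Schr\"odinger maps. The Sobolev inequality and the conservation of $\|u_x\|_{L^2}$ bound it by $C(1+\|\nabla_xu_x\|_{L^2})^{7/2}$, and this does not exclude blow-up. A linear Gronwall inequality would follow from space-time $L^5$ bounds for $u_x$ and $\nabla_xu_x$. However, there is no local smoothing on $\TT$, and the loss of an arbitrarily small power of the frequency would spoil the argument.

To state the result, we embed $N$ isometrically in $\RR^d$ and let $H^s(\TT;N)$ be the set of $N$-valued elements of $H^s(\TT;\RR^d)$. For $u\in L^\infty_tH^2_x$, equation \eqref{pde} makes sense in $L^\infty_tH^{-1}_x$; see \eqref{ext} below.

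\begin{theorem}\label{main}
Let $(N,J,h)$ be a compact almost Hermitian manifold, and let $a\ne0$, $b\in\RR$ and $s\geqslant2$. For every $u_0\in H^s(\TT;N)$, the problem \eqref{pde}-\eqref{data} has a solution $u\in C(\RR;H^s(\TT;N))$. For every $T>0$ the following hold.
\begin{enumerate}
\item[(i)] The solution is unique in $L^\infty(-T,T;H^2(\TT;N))$.
\item[(ii)] The map $u_0\mapsto u$ is continuous from $H^s$ to $C([-T,T];H^s)$. On bounded subsets of $H^2$ it is Lipschitz continuous from $L^2$ to $C([-T,T];L^2)$.
\item[(iii)] There is a constant $C$, depending only on $N$, $a$, $b$ and an upper bound for $\|u_{0x}\|_{L^2}$, such that
\[
\int_{-T}^T\!\int_\TT|u_x|^5dxdt\leqslant C(1+T),\qquad
\|\nabla_xu_x(t)\|_{L^2}\leqslant Ce^{C|t|}\bigl(1+\|\nabla_xu_{0x}\|_{L^2}\bigr).
\]
\end{enumerate}
\end{theorem}

Thus the solutions of \cite{CO} never blow up, both geometric assumptions of \cite{O2} can be dropped, and the required regularity is lower than in either paper. Although the first bound in (iii) involves only the $H^1$ norm of the data, we do not prove well-posedness for $1\leqslant s<2$. As in the proof in \cite{CO}, the condition $a\ne0$ is essential to the method.

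The main tool is a lossless Strichartz estimate. For the scalar Schr\"odinger equation on $\TT$, Bourgain \cite{B} asked whether such an estimate holds in $L^r$ for $4<r<6$. This was recently proved by Deng, Fan, Guo, Guo and Luo \cite{DFGGL} through a weak $L^6$ bound; see also Li and Yung \cite{LY}. We need the analogue for an Airy system with a time-dependent matrix coefficient, which represents the holonomy along $u(t)$. Since these matrices need not commute at different times, the system does not reduce to scalar equations, and we give a complete proof. It is based on the high-low method and the wave packet pruning of Guth, Maldague and Wang \cite{GMW}; see also \cite{GLY}. To pass to the nonlinear problem we use time intervals whose length depends on the frequency, an idea from \cite{BGT,KT}.

Section~\ref{linear} proves the linear estimates. Section~\ref{apriori} derives a priori bounds for smooth solutions. Section~\ref{proof} completes the proof of Theorem~\ref{main}.

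\section{An Auxiliary Linear Problem}\label{linear}
We write $\|\cdot\|_r$ for the norm of $L^r(\TT)$, $D=-i\p_x$, $|x|$ for the distance to $0$ in $\TT$, and $\la x\ra=(1+|x|^2)^{1/2}$. The spectrum of a function is the support of its Fourier transform in $2\pi\mathbb{Z}$. For $\lambda=1,2,4,\dots$, let $P_\lambda$ and $P_{\leqslant\lambda}$ be the usual smooth Littlewood--Paley operators. We use the inequalities
\begin{equation}\label{LP}
\Bigl\|\sum_{\lambda>\mu}P_\lambda g\Bigr\|_5^2\lesssim\sum_{\lambda>\mu}\|P_\lambda g\|_5^2,\qquad
\sum_\lambda\|P_\lambda g\|_{5/4}^2\lesssim\|g\|_{5/4}^2.
\end{equation}
We also use the large sieve inequality \cite{MV}: if the real numbers $\omega_j$ are $\delta$-separated, then for every interval $I$,
\begin{equation}\label{sieve}
\int_I\Bigl|\sum_jc_je^{i\omega_jt}\Bigr|^2dt\lesssim(|I|+\delta^{-1})\sum_j|c_j|^2.
\end{equation}

Let $\Theta(t)$ be a continuous family of Hermitian $m\times m$ matrices with $|\Theta(t)|\leqslant2\pi$. Consider the system
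\begin{equation}\label{airy}
U_t=(\p_x+i\Theta(t))^3U
\end{equation}
for a $\mathbb{C}^m$-valued function $U$. Its flow preserves the modulus of each Fourier coefficient.

\begin{proposition}\label{strichartz}
Let $4<r<6$, $\lambda\geqslant1$, $|I|\leqslant1/\lambda$ and $t_0\in I$. If $U$ solves \eqref{airy} and has spectrum in $\{\lambda/2\leqslant|\xi|\leqslant2\lambda\}$, then
\[
\|U\|_{L^r(I\times\TT)}\leqslant C(r,m)\lambda^{-1/r}\|U(t_0)\|_2.
\]
\end{proposition}

We split the spectrum, reflect $(t,x)$ if necessary, and rescale time. It then suffices to consider solutions on $[0,1]\times\TT$, with spectrum in $[\lambda,2\lambda]$, of
\begin{equation}\label{scaled}
f_t=-iH(t,D)f,\qquad H(t,\xi)=\lambda^{-1}(\xi+\Theta(t))^3.
\end{equation}
We begin with a bilinear level set estimate.

\begin{lemma}\label{level}
Let $\nu\in[1,\lambda]$ be a power of two. Let $I_1,I_2\subset[\lambda,2\lambda]$ be intervals of length at most $\nu$, at distance at least $\nu$ from each other, and contained in a common interval of length $4\nu$. Suppose that $f_i$ solves \eqref{scaled}, has spectrum in $I_i$, and satisfies $\|f_i\|_2=1$ for $i=1,2$. Then
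\[
E_\alpha=\{(t,x)\in[0,1]\times\TT:\ |f_1|>\alpha,\ |f_2|>\alpha\}
\]
has measure at most $C(m)\alpha^{-6}$ for all $\alpha>0$.
\end{lemma}

\begin{proof}
We may assume that $\alpha$ is large. Since $|f_i|\lesssim\nu^{1/2}$, we may also assume that $\nu=2^{n+7}$ with $n\geqslant1$. Let $I_i'$ be the $\nu/4$-neighborhood of $I_i$, and fix $\xi_*\in I_1$. Pass to the frame moving with velocity $3\xi_*^2/\lambda$, and conjugate by the unitary flow of \eqref{scaled} at the frequency $\xi_*$. This preserves $|E_\alpha|$. The new symbol, still called $H$, is a Hermitian cubic polynomial in $\xi$ which vanishes at $\xi_*$. On the convex hull of $I_1'\cup I_2'$ it satisfies
\begin{equation}\label{symbol}
H=\omega+O(\nu),\quad\p_\xi H=\omega'+O(1),\quad\p_\xi^2H=O(1),\quad\p_\xi^3H=O(\nu^{-1}),
\end{equation}
where $\omega(\xi)$ is scalar, $\omega(\xi_*)=\omega'(\xi_*)=0$ and $\omega''\simeq1$. Let $\mathcal U(t,t')$ be its propagator. In Steps 1--3, $f$ is either $f_1$ or $f_2$, and $\mu=2^k$ with $0\leqslant k\leqslant n$.

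\smallskip\noindent\emph{Step 1. Wave packets.}
Choose a real $\chi\in C_0^\infty(-1,1)$ with $\sum_j\chi(\xi-j)^2=1$, and put
\[
\Delta_j=\chi(D/\mu-j),\qquad v_j=\omega'(j\mu),\qquad A_\mu(g)=\sup_j\|\Delta_jg\|_\infty.
\]
Only indices with $j\mu$ within $\nu/16$ of $I_1\cup I_2$ will occur. For $|t-t'|\leqslant\mu^{-2}$, the kernel of $\mathcal U(t,t')\Delta_j$ is bounded by
\begin{equation}\label{kernel}
C\mu\bigl\la\mu|x-y-v_j(t-t')|\bigr\ra^{-10}.
\end{equation}
To see this, remove the translation by $v_j(t-t')$ and the unitary flow at the frequency $j\mu$. By \eqref{symbol}, the remaining generator has $l$th $\xi$-derivative $O(\mu^{2-l})$ on the support of $\Delta_j$. The symbol of its flow therefore has $l$th derivative $O(\mu^{-l})$, and Poisson summation gives \eqref{kernel}.

Fix an even function $\Phi\simeq\la x\ra^{-4}$ on $\RR$ with $\int\Phi=1$, $|\Phi'|\lesssim\Phi$ and $\operatorname{supp}\hat\Phi\subset[-1,1]$. One obtains it by convolving $\la x\ra^{-4}$ with a nonnegative band-limited Schwartz function. For a small constant $\ep$, let $\phi_k$ be the periodization of $\ep\mu\Phi(\ep\mu x)$. Then $\phi_0=1$, and
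\begin{equation}\label{weight}
|\phi_k(x)-\phi_k(y)|\lesssim\ep\mu|x-y|\la\mu|x-y|\ra^4\phi_k(y)
\end{equation}
uniformly in $\ep$. Once $\ep$ has been fixed, $\phi_k\simeq\mu\la\mu|x|\ra^{-4}$.

\smallskip\noindent\emph{Step 2. Pruning.}
Let $\theta>0$ and $f^0=f$. Suppose that $f^k$ is a solution on each half-open dyadic time interval $I$ of length $4^{-k}$. If $t_I$ is the left endpoint of $I$, define on $I$
\begin{gather*}
c_j=1_{\{|\Delta_jf^k(t_I)|>\theta\}}\Delta_jf^k(t_I),\qquad
b^k(t)=\sum_j\mathcal U(t,t_I)\Delta_jc_j,\qquad f^{k+1}=f^k-b^k,\\
\beta_k(t,x)=\sum_j(\phi_k*|c_j|^2)\bigl(x-v_j(t-t_I)\bigr).
\end{gather*}
Each step enlarges the spectrum by at most $2\mu$, so the total enlargement up to $f^n$ is at most $\nu/64$. We claim that, for a suitable $\ep$,
\begin{gather}
A_\mu(f^{k+1}(t))+A_{2\mu}(f^{k+1}(t))\lesssim\theta,\label{small}\\
|b^k|\lesssim\theta^{-1}\beta_k,\qquad
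\phi_k*(|f^k|^2-|f^{k+1}|^2)\geqslant\beta_k/2.\label{decrement}
\end{gather}
We have $f^{k+1}=\sum_j\mathcal U\Delta_j(\Delta_jf^k(t_I)-c_j)$, and the functions in parentheses are bounded by $\theta$. Hence \eqref{kernel} gives \eqref{small}, with a constant independent of $\ep$. It also gives the first part of \eqref{decrement}, because $\theta|c_j|\leqslant|c_j|^2$.

For the second part, fix $(t,x_0)$ and put
\[
\phi=\phi_k(x_0-\cdot),\qquad\phi^j=\phi\bigl(\cdot+v_j(t-t_I)\bigr),\qquad
[e,e']=\sum_j\int\phi^j\re\la e_j,e_j'\ra dx.
\]
Then $\beta:=\beta_k(t,x_0)=[c,c]$. If $g$ is a solution on $I$ with $A_\mu(g(t))\lesssim\theta$, then
\begin{equation}\label{parseval}
\int\phi\re\Bigl\la g(t),\sum_j\mathcal U(t,t_I)\Delta_je_j\Bigr\ra dx
=[\Delta g(t_I),e]+O\Bigl(\ep\theta\sum_j\int\phi^j|e_j|dx\Bigr),
\end{equation}
where $\Delta g=(\Delta_jg)_j$. Indeed, since $\phi$ has spectrum in $[-\mu,\mu]$, we may replace $g$ in the $j$th term by $\sum_{|j'-j|\leqslant3}\Delta_{j'}^2g=O(\theta)$. We then replace $\phi(x)$ by $\phi^j(y)$ under the kernel of $\mathcal U\Delta_j$, and estimate the error by \eqref{kernel} and \eqref{weight}. For $k=0$, \eqref{parseval} holds for every solution $g$ and has no error term, since $\phi=1$. For $k\geqslant1$, \eqref{small} allows us to take $g=f^k$ or $g=b^k$.

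Put $Y=\int\phi|b^k(t)|^2dx$ and $e=\Delta b^k(t_I)$. As $\phi^j\simeq\phi^{j\pm1}$, we have $\sum_j\int\phi^j|e_j|\lesssim\sum_j\int\phi^j|c_j|\leqslant\beta/\theta$. Applying \eqref{parseval} to the pairs $(f^k,c)$, $(b^k,c)$ and $(b^k,e)$, we get
\[
\int\phi\re\la f^k,b^k\ra dx=\beta+O(\ep\beta),\qquad
Y=[e,c]+O(\ep\beta)=[e,e]+O(\ep\beta).
\]
Therefore $0\leqslant[e-c,e-c]=\beta-Y+O(\ep\beta)$, and
\[
\int\phi(|f^k|^2-|f^{k+1}|^2)dx=2\int\phi\re\la f^k,b^k\ra dx-Y\geqslant\beta-O(\ep\beta).
\]
We fix $\ep\leqslant1/2$ so small that \eqref{decrement} follows. In particular $\|f^k(t)\|_2$ is nonincreasing in $k$.

\smallskip\noindent\emph{Step 3. Concentration of the mass density.}
Define
\[
G_k=\phi_k*|f^k|^2+\sum_{l<k}\phi_l*(|f^l|^2-|f^{l+1}|^2).
\]
Then $G_0=1$ and $d_k:=G_{k+1}-G_k=(\phi_{k+1}-\phi_k)*|f^{k+1}|^2$. We shall prove
\begin{equation}\label{concentration}
\Bigl\|\max_k|G_k-1|\Bigr\|_{L^2([0,1]\times\TT)}\lesssim\theta.
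\end{equation}

The function $\psi(\eta)=(1-|\eta|)_+^2$ is the Fourier transform of the probability density $\kappa(y)=2(y-\sin y)/(\pi y^3)\simeq\la y\ra^{-2}$. For a trigonometric polynomial $g$, put $w_\eta(\xi)=\hat g(\xi+\eta)\otimes\overline{\hat g(\xi)}$ and
\[
Q_\mu(\eta)=\int_\RR\Bigl|\sum_\xi w_\eta(\xi)e^{i\xi y/\mu}\Bigr|^2\kappa(y)dy,\qquad
X_\mu(g)=\sum_\eta\psi(\eta/\mu)Q_\mu(\eta).
\]
Matrices carry the Hilbert--Schmidt norm here. Expanding the square gives
\[
X_\mu(g)=\sum_{\xi,\eta,\eta'}\psi(\eta/\mu)\psi(\eta'/\mu)
\la\hat g(\xi+\eta+\eta'),\hat g(\xi+\eta)\ra\la\hat g(\xi),\hat g(\xi+\eta')\ra.
\]
Since $\psi$ is positive definite, the sum over $\xi,\eta$ is nonnegative for each $\eta'$. We may thus enlarge $\mu$ first in $\psi(\eta/\mu)$ and then in $\psi(\eta'/\mu)$, obtaining
\begin{equation}\label{increment}
X_{2\mu}(g)-X_\mu(g)\geqslant\frac14\sum_{|\eta|\leqslant\mu}\frac{|\eta|}{\mu}Q_\mu(\eta).
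\end{equation}

The quartic form $X_\mu$ is an average, with respect to $\kappa\otimes\kappa$, of integrals of products of four translates of $g$. It couples only frequencies within $2\mu$ of each other. H\"older's inequality therefore gives $X_\mu(g)\lesssim A_\mu(g)^2\|g\|_2^2$. For $k\geqslant1$ it also gives, by \eqref{small} and \eqref{decrement},
\[
|X_\mu(f^k)-X_\mu(f^{k+1})|\lesssim\theta^3\sum_j\|c_j\|_1\lesssim\theta^2(\|f^k\|_2^2-\|f^{k+1}\|_2^2).
\]
Summing by parts in $k$, we find that at every time
\begin{equation}\label{telescope}
\sum_{k<n}\bigl(X_{2^{k+1}}(f^{k+1})-X_{2^k}(f^{k+1})\bigr)\lesssim\theta^2.
\end{equation}

Now take $g=f^{k+1}$, a dyadic interval $I$ of length $\mu^{-2}$, and $0<|\eta|\leqslant\mu$. We have $\widehat{|g|^2}(\eta)=\sum_ja_j$, where $a_j=\sum_\xi\chi(\xi/\mu-j)^2\tr w_\eta(\xi)$, and
\[
a_j'+i\eta v_ja_j=-i\sum_\xi\chi(\xi/\mu-j)^2\tr\bigl[(H(\xi+\eta)-H(\xi)-\eta v_j)w_\eta(\xi)\bigr].
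\]
On the support of the cutoff, the matrix in parentheses is $O(\mu^2)$ and its $\xi$-derivative is $O(\mu)$. For any matrix function $M$, Fourier inversion and the Cauchy--Schwarz inequality give
\[
\Bigl|\sum_\xi\tr(M(\xi)w_\eta(\xi))\Bigr|^2\lesssim Q_\mu(\eta)\|M(\mu\,\cdot)\|_{H^1(\RR)}^2.
\]
By duality in $\ell^2$ and the bounded overlap of the cutoffs,
\[
\sum_j\bigl(|a_j|^2+\mu^{-4}|a_j'+i\eta v_ja_j|^2\bigr)\lesssim Q_\mu(\eta).
\]
The numbers $\eta v_j$ are separated by a multiple of $|\eta|\mu$. Apply Duhamel's formula from a time $t_0\in I$, use \eqref{sieve}, and average over $t_0$. This yields
\[
\int_I\bigl|\widehat{|g|^2}(\eta)\bigr|^2dt\lesssim\frac{\mu}{|\eta|}\int_IQ_\mu(\eta)dt.
\]
The symbol $\hat\phi_{k+1}-\hat\phi_k$ is $O(\eta^2/\mu^2)$ and vanishes for $|\eta|>\mu$. Combining this with \eqref{increment} and \eqref{telescope}, we obtain
\[
\sum_k\delta_k^2\lesssim\theta^2,\qquad
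\delta_k^2:=\int_0^1\sum_{0<|\eta|\leqslant2^k}\frac{2^k}{|\eta|}|\hat d_k(\eta)|^2dt.
\]
The Cauchy--Schwarz inequality gives $\|\sum_ld_l\|_{L^2}\lesssim\theta$. Let $\Sigma_k$ be a smooth Fourier cutoff which equals one for $|\eta|\leqslant2^k$ and zero for $|\eta|\geqslant2^{k+1}$. Then
\[
G_{k+1}-1=\Sigma_k\sum_ld_l-\sum_{l>k}\Sigma_kd_l,\qquad\|\Sigma_kd_l\|_{L^2}\lesssim2^{(k-l)/2}\delta_l.
\]
The first term is bounded by the Hardy--Littlewood maximal function of $\sum_ld_l$ in $x$. The second is square summable in $k$. This proves \eqref{concentration}.

\smallskip\noindent\emph{Step 4. A local bilinear estimate.}
Let $\mathcal Q_k$ be the family of dyadic boxes with time side $2^{-k}\nu^{-1}$ and space side $2^{-k}$. On a box $Q\in\mathcal Q_k$ each $f_i^k$ is a solution. Since $|v_j|\lesssim\nu$, each $\beta_l$ with $l<k$ varies on $Q$ by at most a constant factor. Fix $(t_0,x_0)\in Q$ and set $m_i=(\phi_k*|f_i^k|^2)(t_0,x_0)$. We claim that
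\begin{equation}\label{local}
\int_Q|f_1^k|^2|f_2^k|^2\lesssim|Q|m_1m_2,\qquad
\sup_Q|f_i^k|^2\lesssim m_i\quad\text{if }k=n.
\end{equation}
Put $w=\mu^{-1}\phi_k(\cdot-x_0)$ and $g_i=wf_i^k$. Then $w\simeq1$ on $Q$, the spectrum of $g_i$ lies in the $\nu/8$-neighborhood of $I_i$, and $\|g_i(t_0)\|_2^2\lesssim m_i/\mu$. When $H$ is cut off smoothly to $I_i'$, its kernel is $O(\nu^3\la\nu|x|\ra^{-10})$. By \eqref{weight}, $\|[H,w]f_i^k\|_2\lesssim\mu\nu\|g_i\|_2$. Hence \eqref{symbol} implies
\[
\|(\p_t+i\omega(D))g_i\|_2\lesssim\mu\nu\|g_i\|_2.
\]
On the time side of $Q$, Gronwall's inequality bounds both $\sup_t\|g_i\|_2$ and the $L^1_tL^2_x$ norm of this forcing by $C(m_i/\mu)^{1/2}$. Bernstein's inequality gives the second part of \eqref{local}.

For $\xi\in I_1'$ and $\zeta-\xi\in I_2'$, the derivative of $\omega(\xi)+\omega(\zeta-\xi)$ in $\xi$ has a fixed sign and size at least $c\nu$. By Plancherel's theorem and \eqref{sieve}, solutions of $\p_tg+i\omega(D)g=0$ with spectra in $I_1'$ and $I_2'$ and unit $L^2$ norms have a product of $L^2$ norm $O(\nu^{-1/2})$ on time intervals of length $1/\nu$. Duhamel's formula now gives the first part of \eqref{local}, since $|Q|=\nu^{-1}\mu^{-2}$.

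\smallskip\noindent\emph{Step 5. A stopping time.}
Let $\Gamma_k$ be the sum of the functions $G_k$ associated with $f_1$ and $f_2$. Call $Q\in\mathcal Q_k$ heavy if $\Gamma_k>3$ everywhere on $Q$. Boxes in $\mathcal Q_0$ are not heavy. By \eqref{concentration}, the union of the heavy boxes has measure $O(\theta^2)$.

If $Q\in\mathcal Q_k$ is not heavy, choose $(t_0,x_0)\in Q$ where $\Gamma_k\leqslant3$. By \eqref{decrement} and Step 4, we have $m_i\leqslant3$, and $|f_i-f_i^k|\leqslant C/\theta$ throughout $Q$. Take $\theta=2C/\alpha$. Then $|f_i^k|>\alpha/2$ on $E_\alpha\cap Q$. So \eqref{local} gives $|E_\alpha\cap Q|\lesssim\alpha^{-4}|Q|$, and shows that $E_\alpha\cap Q$ is empty if $k=n$.

Consequently the maximal heavy boxes cover $E_\alpha$ up to a null set. They are disjoint and their parents are not heavy. Hence $|E_\alpha|\lesssim\alpha^{-4}\theta^2\lesssim\alpha^{-6}$.
\end{proof}

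\begin{proof}[Proof of Proposition~\ref{strichartz}]
Let $C_*$ be the best constant in $\|f\|_{L^r([0,1]\times\TT)}\leqslant C_*\|f(0)\|_2$ for solutions of \eqref{scaled} with spectrum in $[\lambda,2\lambda]$. It is finite, since these solutions form a finite-dimensional space. Lemma~\ref{level} bounds $\min(|f_1|,|f_2|)$ in $L^r$, and $\max(|f_1|,|f_2|)$ has $L^r$ norm at most $2C_*$. By homogeneity,
\begin{equation}\label{bilinear}
\bigl\||f_1||f_2|\bigr\|_{L^{r/2}}\lesssim C_*\|f_1(0)\|_2\|f_2(0)\|_2
\end{equation}
for all solutions with spectra as in that lemma.

We return to a linear estimate through an identity for Gaussian windows, in the spirit of Carlen \cite{Ca}. At a fixed time put
\[
F=e^{-\sigma(D-\zeta)^2}f,\qquad F_l=(D-\zeta)^lF,\qquad\la F_1,F\ra=\alpha+i\beta,
\]
where $\sigma=\mu^{-2}>0$ and $\zeta\in\RR$. Then $\p_\sigma F=-F_2$ and
\begin{align*}
\p_x|F|^2&=-2\beta,&\p_x\beta&=\re\la F_2,F\ra-|F_1|^2,\\
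\p_\zeta|F|^2&=4\sigma\alpha,&\p_\zeta\alpha&=-|F|^2+2\sigma(\re\la F_2,F\ra+|F_1|^2).
\end{align*}
The integrals of $\p_x(|F|^{r-2}\beta)$ and $\p_\zeta(|F|^{r-2}\alpha)$ over $(\zeta,x)\in\RR\times\TT$ vanish. It follows that
\[
\frac{d}{d\sigma}\Bigl(\sqrt\sigma\iint|F|^r\Bigr)
=-(r-2)\sqrt\sigma\iint|F|^{r-4}\bigl(|F|^2|F_1|^2-\alpha^2+(r-1)\beta^2\bigr).
\]
The last factor is comparable to $|\p_x(F\otimes\bar F)|^2=2(|F|^2|F_1|^2-\alpha^2+\beta^2)$. The quantity being differentiated tends to $c\|f\|_r^r$ as $\sigma\to0$, and to $c\sum|\hat f(\xi)|^r$ as $\sigma\to\infty$. Normalize $\|f\|_2=1$. Each $F$ is a solution with $\|F\|_2\leqslant1$, so integration in $\sigma$ and $t$ gives
\begin{equation}\label{gauss}
\|f\|_{L^r}^r\lesssim1+C_*^{r-4}\int_0^\infty\!\!\int_\RR\|\p_x(F\otimes\bar F)\|_{L^{r/2}}^2\frac{d\zeta d\mu}{\mu^4}.
\end{equation}

Write $\tau\sim\tau'$ if $\tau,\tau'$ are nonadjacent dyadic intervals of the same length $\nu\geqslant1$ with adjacent parents. Each pair of distinct frequencies lies in exactly one such $\tau\times\tau'$. Put $m_\xi=|\hat f(\xi)|^2$ and $\gamma=\gamma(\xi,\xi')=e^{-((\xi-\zeta)^2+(\xi'-\zeta)^2)/\mu^2}$. By Bernstein's inequality and \eqref{bilinear},
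\[
\|\p_x(F\otimes\bar F)\|_{L^{r/2}}\lesssim C_*\sum_{\tau\sim\tau'}\nu\Bigl(\sum_{\tau\times\tau'}m_\xi m_{\xi'}\gamma^2\Bigr)^{1/2}.
\]
For fixed $\nu$, the sum of $\sup_{\tau\times\tau'}\gamma$ is $O(\mu/\nu)$ if $\nu\leqslant\mu$, and $O(e^{-\nu^2/4\mu^2})$ otherwise. Thus $\sum_{\tau\sim\tau'}(\nu/\mu)^{3/2}\sup_{\tau\times\tau'}\gamma\lesssim1$, and the Cauchy--Schwarz inequality yields
\[
\|\p_x(F\otimes\bar F)\|_{L^{r/2}}^2\lesssim C_*^2\mu^2\sum_{\xi\ne\xi'}\Bigl(\frac{|\xi-\xi'|}{\mu}\Bigr)^{1/2}m_\xi m_{\xi'}\gamma.
\]
Since $\int\gamma\,d\zeta=c\mu e^{-(\xi-\xi')^2/2\mu^2}$, the double integral in \eqref{gauss} is $O(C_*^2)$. Hence $C_*^r\lesssim1+C_*^{r-2}$, and so $C_*\lesssim1$.
\end{proof}

The next proposition is the form in which we use this estimate.

\begin{proposition}\label{covariant}
Let $I$ be a compact interval. Let $(\D_t,\D_x)$ be a smooth metric connection on a vector bundle of rank $m$ over $I\times\TT$, with curvature $\Omega=[\D_t,\D_x]$. Suppose that $\|\Omega(t)\|_1\leqslant C_0\mu z(t)^3$, where $\mu\geqslant1$ is a constant and $z\geqslant1$ is continuous. If a section $V\in L^\infty(I;H^2)$ with $\D_tV\in L^\infty(I;H^{-1})$ satisfies
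\[
(\D_t-\D_x^3)V=\D_xG_1+\mu G_0,\qquad V=\D_xY_1+Y_0,
\]
then
\begin{align*}
\int_Iz^3\|V\|_5^2dt\leqslant{}&C_1\int_Iz^3\bigl(\mu^2\|Y_1\|_5^2+\|Y_0\|_5^2\bigr)dt+\frac C\mu\sup_I\|V\|_2^2\\
&+C\int_I\Bigl(z^{9/2}\|V\|_2^2+z^{-3}\bigl(\|G_0\|_{5/4}^2+\|G_1\|_{5/4}^2\bigr)\Bigr)dt.
\end{align*}
Here $C_1$ is an absolute constant, and $C$ depends only on $m$ and $C_0$.
\end{proposition}

\begin{proof}
Complexify the bundle and put $d\sigma=z^{9/2}dt$. For a small $\ep=\ep(m,C_0)$, cut $I$ into the least number of intervals $I'$ of equal $\sigma$-measure at most $\ep/\mu$. Then $\int_{I'}\|\Omega\|_1dt\leqslant C_0\ep$.

Over $I'$ choose a unitary frame $e$ which is parallel in $t$ along $x=0$, and parallel in $x$ for $0\leqslant x\leqslant1$. Then $|\D_te|\lesssim\|\Omega(t)\|_1$. The holonomy $\mathcal H$, defined by $e(t,1)=e(t,0)\mathcal H(t)$, therefore satisfies $|\mathcal H'|\lesssim\|\Omega(t)\|_1$. The eigenvalues of a unitary $m\times m$ matrix miss an open arc of length $2\pi/m$. So for small $\ep$ a single branch of the logarithm gives $\mathcal H=e^{-i\Theta}$ on $I'$, with $\Theta$ Hermitian, $|\Theta|\leqslant2\pi$ and $|\Theta'|\lesssim|\mathcal H'|$. In the periodic frame $e\,e^{ix\Theta}$ we have
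\[
\D_x=\p_x+i\Theta(t),\qquad\D_t=\p_t+A,\qquad\|A(t)\|_\infty\lesssim\mu z^3.
\]
In this frame $V$ solves \eqref{airy} with the forcing $G=\D_xG_1+\mu G_0-AV$.

The part $V-\sum_{\lambda>\mu}P_\lambda V$ has $L^5$ norm at most an absolute constant times $\mu\|Y_1\|_5+\|Y_0\|_5$. For $\lambda>\mu$, cut $I'$ into the least number of intervals $I''$ of equal $\sigma$-measure at most $1/\lambda$. Interpolating Proposition~\ref{strichartz} for $r=28/5$ with the $L^\infty_tL^2_x$ bound gives a homogeneous estimate in $L^6_tL^5_x$ with constant $C\lambda^{-1/6}$. By duality and the Christ--Kiselev lemma \cite{CK},
\[
\|P_\lambda V\|_{L^6(I'';L^5)}\lesssim\lambda^{-1/6}\inf_{I''}\|P_\lambda V\|_2+\lambda^{-1/3}\|P_\lambda G\|_{L^{6/5}(I'';L^{5/4})}.
\]
Applying H\"older's inequality in time on both sides, we obtain
\[
\int_{I''}z^3\|P_\lambda V\|_5^2dt\lesssim\lambda^{-1}\inf_{I''}\|P_\lambda V\|_2^2+\lambda^{-2}\int_{I''}z^{-3}\|P_\lambda G\|_{5/4}^2dt.
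\]
Unless $I''=I$, we have $\sigma(I'')\gtrsim1/\lambda$, and the first term on the right is bounded by $C\int_{I''}\|P_\lambda V\|_2^2d\sigma$. If $I''=I$, we bound it by $\lambda^{-1}\sup_I\|V\|_2^2$. Now sum over $I''$, $\lambda$ and $I'$, using \eqref{LP} and $\|AV\|_{5/4}\lesssim\mu z^3\|V\|_2$.
\end{proof}

\section{A Priori Estimates}\label{apriori}
Write $\la\cdot,\cdot\ra$ for $h$, and put $q=u_x$, $p=\nabla_xq$ and $K=J/a$. After rescaling time and renaming $b$, equation \eqref{pde} becomes
\begin{equation}\label{normal}
u_t=\nabla_xp+Kp+b|q|^2q.
\end{equation}
The tensor $K$ is skew-symmetric, and we write $K'=\nabla_xK$. Throughout this section $u$ is a smooth solution on a compact interval $I$. Since $\int\la p,u_t\ra dx=0$, the norm $\|q\|_2$ is conserved. Constants may depend on $N$, $a$, $b$ and an upper bound for this norm.

Let $\pi$ be the nearest point projection onto $N$, let $\Pi$ be the orthogonal projection onto the tangent space, and let $S$ be the second fundamental form. We extend $S$ and $K$ to all vectors of $\RR^d$ by composing with $\Pi$. With $Z=S(u)(q,q)$ we have $p=q_x-Z$, $\nabla_xp=p_x-S(q,p)$ and $Z_x=2S(q,p)+O(|q|^3)$. Hence \eqref{normal} reads
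\begin{equation}\label{ext}
u_t=u_{xxx}-\tfrac32Z_x+(K(u)q)_x+\mathcal C,
\end{equation}
where $\mathcal C$ is a polynomial of degree at most three in $q$ whose coefficients are smooth functions of $u$.

Along any smooth map $v:I\times\TT\to N$ we use the metric connection
\[
\D_x=\nabla_x+\tfrac13K,\qquad\D_t=\nabla_t+B,\qquad
B=R(\nabla_xv_x,v_x)+\tfrac13\nabla^N_{\nabla_xv_x}K.
\]
The correction to $\nabla_x$ absorbs the second order term:
\begin{equation}\label{cube}
\D_x^3V=\nabla_x^3V+\nabla_xK\nabla_xV+\tfrac13K^2\nabla_xV+O\bigl((1+|v_x|^2+|\nabla_xv_x|)|V|\bigr).
\end{equation}
The curvature is $\Omega=R(v_t,v_x)+\frac13\nabla^N_{v_t}K-\nabla_xB+\frac13[B,K]$. If $v_t=\nabla_x^2v_x+\rho$, the terms containing $\nabla_x^2v_x$ cancel, and
\begin{equation}\label{curvature}
|\Omega|\lesssim(1+|v_x|)^2|\nabla_xv_x|+(1+|v_x|)|\rho|.
\end{equation}

Define $z(t)\geqslant1$ by $z^2=1+\sum_\lambda\|P_\lambda q\|_5^2$. Then $\|q\|_5\lesssim z$.

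\begin{lemma}\label{five}
We have $\int_Iz^5dt\lesssim1+|I|$.
\end{lemma}

\begin{proof}
Let $U=P_{\leqslant\lambda}u$. Since $\|u-U\|_\infty\lesssim\lambda^{-1/2}$, the curve $v=\pi(U)$ is defined for all $\lambda\geqslant\lambda_0$, where $\lambda_0$ is a large constant. Put
\[
c_\lambda=\lambda^{-1/2}z+\sum_\nu\min(\nu/\lambda,\lambda/\nu)\|P_\nu q\|_5,
\qquad\text{so that}\qquad\sum_\lambda c_\lambda^2\lesssim z^2.
\]
For a smooth function $M$ on $N$ and $j\geqslant1$, Bernstein's inequality gives
\begin{gather*}
\|\p_x^jM(v)\|_\infty\lesssim\lambda^{j-1/2},\qquad\|\p_x^jM(v)\|_5\lesssim\lambda^{j-1}z,\\
\|\p_x^2M(v)\|_5\lesssim\lambda c_\lambda,\qquad\|u-v\|_5\lesssim\lambda^{-1}c_\lambda.
\end{gather*}
The error $\rho=v_t-\nabla_x^2v_x$ is $O(|U_t-U_{xxx}|+|U_x||U_{xx}|+|U_x|^3)$. Since $\|Z\|_2+\|\mathcal C\|_{10/9}\lesssim z^2$, equation \eqref{ext} yields $\|\rho\|_2\lesssim\lambda z^2$. By \eqref{curvature}, the connection along $v$ satisfies $\|\Omega\|_1\lesssim\lambda z^2$.

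We need a commutator estimate. Let $\mathcal P=\lambda^{-j}\p_x^jP_\lambda$, with convolution kernel $k$ on $\RR$, and let $\mathcal P'$ have kernel $\lambda xk(x)$. Write
\[
\mathcal P(M(u)g)-M(v)\mathcal Pg=\mathcal P\bigl((M(u)-M(v))g\bigr)+[\mathcal P,M(v)]g,
\]
and expand $M(v)$ in the last term by Taylor's formula with a second order remainder. For $r\in\{2,5\}$ and $1/r^*=1/r+1/5$, this gives
\begin{equation}\label{commutator}
\|\mathcal P(M(u)g)-M(v)\mathcal Pg\|_{r^*}\lesssim\lambda^{-1}\bigl(z\|\mathcal P'g\|_r+c_\lambda\|g\|_r\bigr).
\end{equation}

From now on $\Pi=\Pi(v)$. Set $y=P_\lambda q$, $V=\Pi y$ and $\eta=y-V$. The $j$th derivatives of these three functions are $O(\lambda^jc_\lambda)$ in $L^5$. Since $(1-\Pi(u))q=0$, \eqref{commutator} and the Leibniz rule imply
\begin{equation}\label{eta}
\|\p_x^j\eta\|_{5/2}\lesssim\lambda^{j-1}zc_\lambda,\qquad j=0,1,2.
\end{equation}
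We also have $\|\eta\|_5\lesssim\lambda^{-1/2}z$. This follows from
\[
\eta(x)=\int k(x')\bigl(\Pi(u(x-x'))-\Pi(v(x))\bigr)q(x-x')dx',
\]
where $k$ is the kernel of $P_\lambda$, and from $|u(x-x')-v(x)|\lesssim|x'|^{1/2}+\lambda^{-1/2}$.

Call a family $(X_\lambda)$ negligible if $\sum_\lambda\lambda^{-2}\|X_\lambda\|_{5/4}^2\lesssim z^6$. In particular, any family of size $O(\lambda z^2c_\lambda)$ in $L^{5/4}$ is negligible. We claim that $(\D_t-\D_x^3)V$ is negligible. By $\Pi\eta=0$ and \eqref{ext},
\[
\nabla_tV=\Pi_t\eta+\Pi\eta_{xxx}+\Pi V_{xxx}-\tfrac32\Pi P_\lambda Z_{xx}+\Pi P_\lambda(K(u)q)_{xx}+\Pi P_\lambda\mathcal C_x.
\]
We examine the six terms in order.
\begin{enumerate}
\item $\|\Pi_t\eta\|_{5/4}\lesssim\|\nabla_x^2v_x\|_5\|\eta\|_{5/2}+\|\rho\|_2\|\eta\|_5\lesssim\lambda z^2c_\lambda$.
\item $\Pi\eta_{xxx}=-\Pi_{xxx}\eta-3\Pi_{xx}\eta_x-3\Pi_x\eta_{xx}$ is negligible by \eqref{eta}.
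\item Differentiate $V_x=\nabla_xV+S(v_x,V)$ twice, and use $\Pi n_x=-\Pi_xn$ for normal fields $n$. This shows that
\[
\Pi V_{xxx}-\nabla_x^3V=O\bigl(|v_x|^2|V_x|+(|v_x||v_{xx}|+|v_x|^3)|V|\bigr),
\]
which is negligible.
\item Since $\Pi(u)Z=0$, \eqref{commutator} bounds this term by $C\lambda(z\|\mathcal P'Z\|_2+c_\lambda z^2)$. It is negligible because $\sum_\lambda\|\mathcal P'Z\|_2^2\lesssim z^4$.
\item By \eqref{commutator} and \eqref{eta}, this term differs from $K(v)V_{xx}$ by a negligible one. Moreover $K(v)V_{xx}=\nabla_xK\nabla_xV+O(|v_x||V_x|+|v_x|^2|V|)$.
\item This term is negligible by \eqref{LP}, since $\|\mathcal C\|_{5/4}\lesssim z^3$.
\end{enumerate}
The term $BV$ and the last two terms of \eqref{cube} are also negligible. This proves the claim.

Apply Proposition~\ref{covariant} with $\mu=\ep\lambda$, $G_1=0$ and $Y_1=\Pi P_\lambda u$, where $\ep\lambda_0\geqslant1$. Here $\|Y_1\|_5\lesssim\lambda^{-1}\|y\|_5$, and $Y_0=V-\D_xY_1$ satisfies $\|Y_0\|_5\lesssim\lambda^{-1/2}\|y\|_5$. Recall that $\|y\|_5\leqslant\|V\|_5+C\lambda^{-1/2}z$. Sum over $\lambda\geqslant\lambda_0$, and bound the lower frequencies by Bernstein's inequality. As $\sum_\lambda\|P_\lambda q\|_2^2\lesssim1$, the result is
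\[
\int_Iz^5dt\leqslant C(\ep^2+\lambda_0^{-1})\int_Iz^5dt+C(\ep,\lambda_0)\Bigl(1+\int_Iz^{9/2}dt\Bigr),
\]
with the first constant $C$ independent of $\ep$ and $\lambda_0$. Choose $\ep$ small and then $\lambda_0$ large. Young's inequality completes the proof.
\end{proof}

The energy in the next proof is that of \cite{O2}, with the coefficient of the last term changed in order to cancel the derivative loss caused by $\nabla^NJ$.

\begin{lemma}\label{two}
For $t_0,t\in I$ we have $\|p(t)\|_2\leqslant Ce^{C|t-t_0|}(1+\|p(t_0)\|_2)$.
\end{lemma}

\begin{proof}
Let $I'\subset I$ be a compact interval, and put $\Lambda=1+\sup_{I'}\|p\|_2$ and $w=1+|q|$. Then $\|w\|_\infty^2\lesssim\Lambda$ on $I'$. For the connection along $u$, \eqref{curvature} gives $|\Omega|\lesssim w^2|p|+w^4$, and hence $\|\Omega\|_1\lesssim\Lambda z^2$.

By $\nabla_tq=\nabla_xu_t$ and \eqref{cube}, we have $(\D_t-\D_x^3)q=G_1$ with $|G_1|\lesssim w^2|p|+w^3$. Thus $V=\D_xq=p+Kq/3$ satisfies
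\[
(\D_t-\D_x^3)V=\D_xG_1+\Lambda G_0,\qquad G_0=\Lambda^{-1}\Omega q.
\]
Both $G_0$ and $G_1$ are $O(z^2\|p\|_{5/2}+z^3)$ in $L^{5/4}$. Proposition~\ref{covariant}, with $\mu=\Lambda$, $Y_1=q$ and $Y_0=0$, yields
\[
\int_{I'}z^3\|p\|_5^2dt\lesssim\Lambda+\Lambda^2\int_{I'}z^5dt+\int_{I'}z\|p\|_{5/2}^2dt.
\]
Since $z\|p\|_{5/2}^2\leqslant(z^3\|p\|_5^2)^{1/3}\Lambda^{4/3}$, we conclude that
\begin{equation}\label{pfive}
\int_{I'}z^3\|p\|_5^2dt\lesssim\Lambda+\Lambda^2\int_{I'}z^5dt.
\end{equation}

Now consider
\[
\mathcal E=\|p\|_2^2-\frac b2\int|q|^4dx-\frac23\int\la q,Kp\ra dx=\|p\|_2^2+O(1+\|p\|_2).
\]
Write $\equiv$ for equality modulo $O(\int(w^3|p|^2+w^7)dx)$, and put
\[
T_1=\int\la K'p,\nabla_xp\ra dx,\qquad T_2=\int\la q,p\ra|p|^2dx.
\]
We use $\nabla_tp=\nabla_x^2u_t+R(u_t,q)q$. The symmetries of $R$ give
\[
2\int\la R(\nabla_xp,q)q,p\ra dx=-\int\la(\nabla^N_qR)(p,q)q,p\ra dx\equiv0;
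\]
this is the term \eqref{quintic}. Integration by parts also gives $\int\la\nabla_x(|q|^2q),\nabla_xp\ra dx=-3T_2$. Substituting \eqref{normal}, we obtain
\[
\frac d{dt}\|p\|_2^2\equiv-2T_1+6bT_2,\qquad\frac d{dt}\int|q|^4dx\equiv12T_2.
\]
Next,
\begin{align*}
\frac d{dt}\int\la q,Kp\ra dx=\int\Bigl\{&-\la u_t,2\nabla_x(Kp)+\nabla_x(K'q)\ra\\
&+\la q,(\nabla^N_{u_t}K)p\ra+\la q,KR(u_t,q)q\ra\Bigr\}dx.
\end{align*}
The parts $Kp$ and $b|q|^2q$ of $u_t$ contribute terms $\equiv0$, since $\int\la Kp,\nabla_x(Kp)\ra dx=0$. In the contribution of $\nabla_xp$, the terms that are linear in $\nabla_xp$ and cubic in $q$ are $\equiv0$ after an integration by parts. What remains is
\[
-3T_1+\int\bigl\{\la q,(\nabla^N_pK)\nabla_xp\ra+\la q,(\nabla^N_{\nabla_xp}K)p\ra\bigr\}dx.
\]
As $\la p,(\nabla^N_pK)p\ra=0$, the last integrand equals $\p_x\la q,(\nabla_p^NK)p\ra+O(|q|^2|p|^2)$. The multiples of $T_1$ and $T_2$ therefore cancel in $d\mathcal E/dt$, and
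\[
|d\mathcal E/dt|\lesssim z^3\|p\|_5^2+\Lambda z^5.
\]

Together with \eqref{pfive}, this shows that for every $t'\in I'$,
\[
\Lambda^2\leqslant C(1+\|p(t')\|_2^2)+C\Lambda^2\int_{I'}z^5dt.
\]
By Lemma~\ref{five}, the interval between $t_0$ and $t$ splits into $O(1+|t-t_0|)$ pieces on which $C\int z^5dt\leqslant1/2$. Iterating over these pieces proves the lemma.
\end{proof}

Higher derivatives of a solution and differences of solutions are both governed by the operators
\[
\mathcal L_c=\nabla_t-\nabla_x^3-\nabla_xK\nabla_x-(cK'+M)\nabla_x,\qquad c\in\RR,
\]
where $MV=R(V,q)q+b|q|^2V+2b\la q,V\ra q$. Note that $M$ is symmetric. The correction to the $L^2$ norm used below is a quadratic-form version of the pseudodifferential gauge of \cite{CO}.

\begin{lemma}\label{energy}
Suppose that $0\in I\subset[-T,T]$ and $\sup_I\|u\|_{H^2}\leqslant\Lambda$. Let $V\in L^\infty(I;H^2)$ be a section of $u^{-1}TN$ with $\nabla_tV\in L^\infty(I;H^{-1})$. Assume that
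\[
\|\mathcal L_cV\|_{5/4}\leqslant C_2(\|V\|_4+g)
\]
for almost every $t$, where $g\geqslant0$ is a constant. Then
\[
\sup_I\|V\|_2\leqslant C(\Lambda,T,c,C_2)\bigl(\|V(0)\|_2+g\bigr).
\]
\end{lemma}

\begin{proof}
Constants may now depend on $\Lambda$, $c$ and $C_2$. By \eqref{cube},
\[
(\D_t-\D_x^3)V=B_1\D_xV+G,\qquad B_1=cK'+M-\tfrac13K^2,
\]
where $\|G\|_{5/4}\lesssim\|V\|_4+g$ and $\|B_1\|_\infty+\|\D_xB_1\|_2+\|\Omega\|_1\lesssim1$. The skew-symmetric part of $B_1$ is $cK'$. Hence
\[
\frac d{dt}\|V\|_2^2=2c\int\la K'\D_xV,V\ra dx+O(\|V\|_5^2+g^2).
\]

Let $Y=(\kappa+\D_x)^{-1}V$ with a large constant $\kappa$. This resolvent is the integral of parallel translations against $e^{-\kappa x}dx$ on $(0,\infty)$. It has norm at most $1/\kappa$ on each $L^r$, and it maps $L^1$ to $L^\infty$. Fix $\kappa$ so that
\[
E=\|V\|_2^2+\frac{2c}3\int\la KY,V\ra dx\simeq\|V\|_2^2.
\]
The function
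\[
(\D_t-\D_x^3)Y=(\kappa+\D_x)^{-1}\bigl(\D_x(B_1V)-(\D_xB_1)V+G-\Omega Y\bigr)
\]
is $O(\|V\|_4+g)$ in $L^2$. After an integration by parts, $\int\la KY,B_1\D_xV+G\ra dx$ is $O(\|V\|_4^2+g^2)$. Thus
\begin{align*}
\frac d{dt}\int\la KY,V\ra dx={}&\int\bigl\la(\D_tK-\D_x^3K)Y-3(\D_x^2K)\D_xY-3K'\D_x^2Y,V\bigr\ra dx\\
&+O(\|V\|_4^2+g^2).
\end{align*}
Both $\D_tK$ and $\D_x^3K$ equal $\nabla^N_{\nabla_xp}K+O(1+|p|)$. Also $\D_x^2K=O(1+|p|)$ and $\D_xY=V-\kappa Y$. The right side is therefore $-3\int\la K'\D_xV,V\ra dx+O(\|V\|_4^2+g^2)$, and
\[
|dE/dt|\lesssim\|V\|_5^2+g^2.
\]

Apply Proposition~\ref{covariant} on the interval $I_t$ between $0$ and $t$, with $z=1$, $G_1=B_1V$, $Y_1=Y$ and $Y_0=\kappa Y$. After absorbing $\|V\|_4$ by interpolation between $L^2$ and $L^5$, we get
\[
\int_{I_t}\|V\|_5^2dt'\leqslant\frac C\mu\sup_{I_t}\|V\|_2^2+C(\mu)\int_{I_t}(\|V\|_2^2+g^2)dt'
\]
for every $\mu\geqslant1$, with the first constant independent of $\mu$. Take $\mu$ large and use Gronwall's inequality.
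\end{proof}

\section{Proof of Theorem~\ref{main}}\label{proof}
We use the following theorem of Chihara and Onodera \cite[Theorem~1]{CO}. If $k\geqslant4$ is an integer and $u_0\in H^{k+1}(\TT;N)$, then \eqref{pde}-\eqref{data} has a unique solution in $C([-T,T];H^{k+1})$, where $T>0$ depends only on the $H^5$ norm of the data. In particular, smooth data have smooth solutions, and these continue as long as the $H^5$ norm stays bounded.

The proof has three parts. We first show that smooth solutions are global, then compare them with rough solutions, and finally pass to the limit.

\begin{proof}[Global Smooth Solutions]
Let $u$ be a smooth solution. Lemma~\ref{two} bounds its $H^2$ norm on bounded time intervals. Put $V=\nabla_x^kq$ with $k\geqslant2$. Then
\[
\nabla_tV=\nabla_x^{k+1}u_t+\sum_{l=0}^{k-1}\nabla_x^l\bigl(R(u_t,q)\nabla_x^{k-1-l}q\bigr).
\]
Substituting \eqref{normal}, we see that $\mathcal L_kV$ is a sum of terms of size $O(\prod_i|\nabla_x^{j_i}q|)$, with $j_i\leqslant k$ and $\sum_ij_i\leqslant k+1$. Factors with $j_i=0$ are bounded. Let $l$ be the number of the other factors, and put $\vartheta_j=(j-1)/(k-1)$. The Gagliardo--Nirenberg inequalities, applied to $p$ in a parallel frame on $[0,1]$, give
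\begin{gather*}
\|\nabla_x^jq\|_{4/(2-\vartheta_j)}\lesssim(1+\|V\|_4)^{\vartheta_j},\qquad
\|\nabla_x^jq\|_2\lesssim(1+\|V\|_2)^{\vartheta_j}\qquad(1\leqslant j\leqslant k),\\
\|\nabla_x^jq\|_\infty\lesssim(1+\|V\|_2)^{(j-1/2)/(k-1)}\qquad(1\leqslant j<k).
\end{gather*}
If $l=2$ and $\sum_ij_i=k+1$, the first inequality bounds the product by $C(1+\|V\|_4)$ in $L^{4/3}$. In all other cases with $l\geqslant1$, we put one factor in $L^2$ and the rest in $L^\infty$; the total exponent is then at most one. Hence $\|\mathcal L_kV\|_{5/4}\lesssim1+\|V\|_4$.

When the $H^2$ norm is bounded, $1+\|V\|_2\simeq1+\|u\|_{H^{k+1}}$. Lemma~\ref{energy} now gives
\begin{equation}\label{tame}
\|u(t)\|_{H^{k+1}}\leqslant C(k,T,\|u_0\|_{H^2})\bigl(1+\|u_0\|_{H^{k+1}}\bigr)
\end{equation}
for all times $|t|\leqslant T$ at which $u$ exists. The case $k=4$ shows that $u$ is global.
\end{proof}

\begin{proof}[Stability of Solutions]
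Let $u$ be a smooth solution and $\tilde u$ a solution in $L^\infty(-T,T;H^2)$. Suppose that both have $H^2$ norm at most $\Lambda$. We prove that $\delta=\tilde u-u$ satisfies
\begin{equation}\label{lipschitz}
\sup_{|t|\leqslant T}\|\delta(t)\|_2\leqslant C(\Lambda,T)\|\delta(0)\|_2.
\end{equation}
Write \eqref{ext} as $u_t=\mathcal F(u)$, where
\[
\mathcal F(u)=u_{xxx}-3S(u)(u_x,u_{xx})+K(u)u_{xx}+\tilde{\mathcal C}(u,u_x),
\]
and extend the coefficients smoothly to $\RR^d$. Put $\Pi=\Pi(u)$, $V=\Pi\delta$, $\eta=\delta-V$, and
\[
W=|\delta_x|^2+(1+|u_{xx}|+|\tilde u_{xx}|)|\delta|.
\]
The derivatives $u_x$ and $\tilde u_x$ are bounded. Taylor's formula therefore gives
\[
\delta_t-\mathcal F'(u)\delta=-3S(u)(\delta_x,\delta_{xx})+O(W),
\]
and the first term on the right is annihilated by $\Pi$.

Applying Taylor's formula to $\delta=\pi(\tilde u)-\pi(u)$ shows that $\eta$ is a quadratic form in $\delta$ with coefficients smooth in $(u,\tilde u)$. Thus $|\eta|\lesssim|\delta|^2$, $|\eta_x|\lesssim|\delta|$ and $|\eta_{xx}|\lesssim W$. Moreover,
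\[
\Pi(\eta_t-\eta_{xxx})=-(\Pi_t-\Pi_{xxx})\eta+3\Pi_{xx}\eta_x+3\Pi_x\eta_{xx},
\]
and $\Pi_t-\Pi_{xxx}=O(1+|u_{xx}|)$ by the equation for $u$. Hence $\Pi(\eta_t-\mathcal F'(u)\eta)=O(W)$, and consequently $\Pi(V_t-\mathcal F'(u)V)=O(W)$.

For a smooth tangent field $V$, the vector $\Pi\mathcal F'(u)V$ is the covariant derivative of the right side of \eqref{normal} along a variation of $u$ in the direction $V$. It equals
\begin{align*}
&\nabla_x^3V+\nabla_x(R(V,q)q)+R(V,q)p+K\nabla_x^2V+KR(V,q)q+(\nabla^N_VK)p\\
&\qquad+b|q|^2\nabla_xV+2b\la q,\nabla_xV\ra q.
\end{align*}
This identity extends to $V\in H^2$ by density. It follows that $\mathcal L_{-1}V=O(W)$.

The inequality $\|\delta_x\|_{8/3}^2\lesssim\|\delta\|_4\|\delta_{xx}\|_2$ gives $\|W\|_{5/4}\lesssim\|\delta\|_4$. As long as $\|\delta\|_\infty$ is small, we have $|\delta|\leqslant2|V|$, and Lemma~\ref{energy} applies with $g=0$. Since $\|\delta\|_\infty\lesssim\|\delta\|_2^{3/4}$, a continuity argument proves \eqref{lipschitz} when $\|\delta(0)\|_2$ is small. Otherwise \eqref{lipschitz} is trivial, because $N$ is compact.
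\end{proof}

\begin{proof}[Rough Data and Continuous Dependence]
We use the Bona--Smith argument \cite{BS} in the form described in \cite{IT}. Let $u_0\in H^s(\TT;N)$, and fix an integer $m>s$. For large $j$, let $u^j$ be the global smooth solution with data $u_0^j=\pi(P_{\leqslant2^j}u_0)$. These data are bounded in $H^2$ and converge to $u_0$ in $L^2$. Put
\[
\gamma_j=2^{js}\|u_0^{j+1}-u_0^j\|_2+2^{j(s-m)}\bigl(1+\|u_0^j\|_{H^m}+\|u_0^{j+1}\|_{H^m}\bigr).
\]
The map $\pi$ is Lipschitz near $N$, and Moser's inequality gives $\|u_0^j\|_{H^m}\lesssim1+\|P_{\leqslant2^j}u_0\|_{H^m}$. Therefore $\sum_j\gamma_j^2$ converges, uniformly for $u_0$ in compact subsets of $H^s$.

By Lemma~\ref{two}, \eqref{tame} and \eqref{lipschitz}, for $|t|\leqslant T$ we have
\[
\|u^{j+1}-u^j\|_2\lesssim2^{-js}\gamma_j,\qquad\|u^{j+1}-u^j\|_{H^m}\lesssim2^{j(m-s)}\gamma_j.
\]
Hence $\|P_{2^i}(u^{j+1}-u^j)\|_{H^s}\lesssim2^{-\vartheta|i-j|}\gamma_j$ with $\vartheta=\min(s,m-s)$, and so
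\[
\sup_{|t|\leqslant T}\|u^l-u^j\|_{H^s}^2\lesssim\sum_{i\geqslant j}\gamma_i^2\qquad(l>j).
\]
Thus $u^j$ converges in $C([-T,T];H^s)$ for every $T$, uniformly on compact sets of data. The limit $u$ takes values in $N$ and solves \eqref{pde}-\eqref{data}.

By \eqref{lipschitz}, any solution in $L^\infty(-T,T;H^2)$ with data $u_0$ is the $L^2$ limit of the $u^j$. This proves (i). For fixed $j$, the map $u_0\mapsto u^j$ is continuous into $C([-T,T];H^s)$, by interpolation between \eqref{lipschitz} and \eqref{tame}. The uniform convergence gives the continuity in (ii), and the Lipschitz bound follows from \eqref{lipschitz} in the limit. Finally, the estimates of Lemmas~\ref{five} and \ref{two} pass to the limit and give (iii).
\end{proof}

\end{document}
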